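\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,cite}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=.2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

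\title{Independent Sets in Set Systems with Heavy Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cS$ be a system of blocks of size $r+1\ge3$ on $n$ atoms, each atom lying in at most $\Delta$ blocks. A set $A$ with $2\le|A|\le r$ is \emph{heavy} if it lies in more than $\Delta^{(r+1-|A|-\delta)/r}$ blocks. It is well known that a system without heavy sets has an independent set of size
\[
 \Omega\bigl(n((\log\Delta)/\Delta)^{1/r}\bigr).
\]
We prove the same bound whenever the heavy subsets of each block have two atoms in common. One common atom does not suffice, and our bound has the best possible dependence on both $\Delta$ and $\delta$. This answers a question of Schillewaert and Verstra\"ete, with the optimal order of magnitude and in every uniformity. As an application, if $\cT$ is an $(r+1)$-uniform tight tree with at least two blocks, all through one atom, then the Ramsey number of $\cT$ versus a clique of order $m$ is $\Theta(m^r/\log m)$. The smallest new case, the tight path with three triples, solves a problem of Cooper and Mubayi. The proof uses no nibble. We bound the hard-core partition function by an interpolation whose error is controlled by a regularized semidefinite program.
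\end{abstract}

\section{Introduction}

A basic problem in extremal combinatorics is to decide which local conditions force a hypergraph to have a larger independent set than random deletion provides. The usual conditions say that codegrees are small, or that there are no short cycles. In this paper, we give a condition which allows arbitrarily large codegrees and dense local structure, and which still yields the full logarithmic gain.

\textbf{Set systems.} We use the terminology of Schillewaert and Verstra\"ete~\cite{SV}. A \emph{set system} $\cS$ is a family of subsets, called \emph{blocks}, of a set $X$ of $n$ \emph{atoms}. Throughout, $r\ge2$ and all blocks have size $r+1$. The \emph{degree} $d(A)$ of $A\subseteq X$ is the number of blocks containing $A$. A set of atoms is \emph{independent} if it contains no block, and $\alpha(\cS)$ is the largest size of an independent set. We let $\Delta$ be an upper bound on the degrees of the atoms, and put $D=\Delta^{1/r}$. Given $0<\delta\le1$, we call a set $A$ with $2\le|A|\le r$ \emph{heavy} if
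\[
 d(A)>D^{\,r+1-|A|-\delta},
\]
and \emph{light} otherwise. Logarithms are natural unless a base is shown.

Spencer~\cite{Spencer} showed that $\alpha(\cS)=\Omega(n/D)$ for every such system. Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi~\cite{AKPSS} gained a factor of order $(\log\Delta)^{1/r}$ for systems of girth at least five, and the theorem of Duke, Lefmann and R\"odl~\cite{DLR} gives the same gain for all systems without heavy sets. Schillewaert and Verstra\"ete~\cite[Theorem~1.2]{SV} proved
\begin{equation}\label{eq:SV}
 \alpha(\cS)\ge(1-o(1))\,n\Bigl(\frac{\log\Delta}{r\Delta}\Bigr)^{1/r}
\end{equation}
for systems which have no heavy sets and have small common links. The colouring theorems of Cooper and Mubayi~\cite{CM2} and of Li and Postle~\cite{LP} allow heavy sets but forbid triangles, so that in particular the heavy pairs form a triangle-free graph.

Heavy sets cannot be allowed without restriction. Answering a question of Ajtai, Erd\H os, Koml\'os and Szemer\'edi~\cite{AEKS}, Cooper and Mubayi~\cite{CM} found triple systems with $\alpha(\cS)=O(n/D)$ in which no four atoms span three blocks. A typical block of their system has two heavy pairs. In the concluding remarks of~\cite{SV}, Schillewaert and Verstra\"ete raise the problem of systems in which every block has few heavy subsets. They ask in particular whether $\alpha(\cS)/(n/D)\to\infty$ for triple systems in which each block has at most one pair that lies in a second block. Our main theorem addresses the general problem.

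\begin{definition}\label{def:anchored}
An \emph{anchor} of a block $S$ is a pair of atoms of $S$ which is contained in every heavy subset of $S$. A set system is \emph{$(\delta,\Delta)$-anchored} if every atom has degree at most $\Delta$, and all but at most $n\Delta D^{-\delta}$ blocks have an anchor.
\end{definition}

For example, every block with at most one heavy subset has an anchor. The definition places no condition on the degrees of the anchors, on the graph they form, or on common links.

\begin{theorem}\label{thm:main}
Fix $r\ge2$ and $0<\delta\le1$. As $\Delta\to\infty$, every $(\delta,\Delta)$-anchored set system $\cS$ with $n$ atoms satisfies
\[
 \alpha(\cS)\ge(\kappa-o(1))\,n\Bigl(\frac{\log\Delta}{r\Delta}\Bigr)^{1/r},
 \qquad\text{where}\qquad
 \kappa=\frac r{r+1}\Bigl(\frac{\delta}{7r}\Bigr)^{1/r}.
\]
\end{theorem}

The term $o(1)$ does not depend on $n$, and $\kappa\to1$ as $r\to\infty$ with $\delta$ fixed. The theorem is best possible in two ways, for every $r$. First, there need be no gain at all if the heavy subsets of each block have only one atom in common; see Proposition~\ref{prop:corners}. Second, the factor $\delta^{1/r}$ is necessary; see Proposition~\ref{prop:blowup}. In particular, the constant in \eqref{eq:SV} does not extend to anchored systems.

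Taking $r=2$ and $\delta=1$ answers the question of~\cite{SV}.

\begin{corollary}\label{cor:question}
Let $\cS$ be a triple system with $n$ atoms and maximum degree at most $\Delta$, in which each block has at most one pair that lies in another block. If $\Delta$ is sufficiently large, then
\[
 \alpha(\cS)\ge\frac n8\sqrt{\frac{\log\Delta}{\Delta}}.
\]
\end{corollary}

Steiner triple systems already show that this order of magnitude cannot be improved~\cite{PR}.

\textbf{The partition function.} We deduce Theorem~\ref{thm:main} from a counting theorem. For $\lambda>0$, let $Z(\lambda)=\sum_I\lambda^{|I|}$, where the sum is over all independent sets of $\cS$. A random set of density $p$ contains $|\cS|p^{r+1}$ blocks on average. The next theorem says that the logarithmic cost of avoiding all of them is essentially at most this number.

\begin{theorem}\label{thm:partition}
Let $r\ge2$ and $0<\delta\le1$, and let $\Delta$ be sufficiently large in terms of $r$ and $\delta$. Suppose every atom of $\cS$ has degree at most $\Delta$ and every block has an anchor. If $D^{-1}\le p\le\lambda\le D^{-1+\delta/(7r)}$, then
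\[
 \log Z(\lambda)\ge np\log\frac{e\lambda}{p}-|\cS|p^{r+1}-npD^{-\delta/15}.
\]
\end{theorem}

For systems with small codegrees and $\lambda$ of order $1/D$, precise asymptotics were recently obtained by Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS} and by Kwan and Pham~\cite{KP}. Theorem~\ref{thm:partition} gives only a lower bound, but it permits heavy sets and allows $\lambda D$ to be a power of $D$. This larger range produces the logarithm in Theorem~\ref{thm:main}.

\textbf{Ramsey numbers of tight trees.} For an $(r+1)$-uniform set system $\cF$, let $R(\cF,m)$ be the least $n$ such that every $(r+1)$-uniform system on $n$ atoms contains a copy of $\cF$ or an independent set of size $m$. A uniform system is a \emph{tight tree} if its blocks can be ordered so that each block after the first is obtained from an earlier block by replacing one atom with a new atom.

Every fixed $(r+1)$-uniform tight tree $\cT$ with at least two blocks satisfies
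\[
 \Omega(m^r/\log m)\le R(\cT,m)\le O(m^r);
\]
see Nie~\cite{Nie}. For the tree with two blocks the lower bound is correct, by Phelps and R\"odl~\cite{PR} and R\"odl and \v Si\v najov\'a~\cite{RS}. Cooper and Mubayi~\cite{CM} showed that the upper bound is correct for tight paths with at least four triples. They left open the order of magnitude for the path $\{123,234,345\}$, and the recent account in~\cite{BDM} still records a logarithmic gap for it. Nie~\cite{Nie} proved that the upper bound is correct for $r\in\{2,3\}$ whenever no atom lies in all blocks of $\cT$. We determine the order in the complementary case, for every $r$.

\begin{theorem}\label{thm:trees}
Let $r\ge2$, and let $\cT$ be an $(r+1)$-uniform tight tree with at least two blocks, such that some atom lies in every block. Then
\[
 R(\cT,m)=\Theta\Bigl(\frac{m^r}{\log m}\Bigr).
\]
In particular, $R(\{123,234,345\},m)=\Theta(m^2/\log m)$.
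\end{theorem}

\textbf{Forbidden links.} The \emph{link} of an atom $u$ is $\{S\setminus\{u\}:u\in S\in\cS\}$. The \emph{cone} over a graph is the triple system obtained by adding one new atom to all of its edges. A triple system is \emph{tightly connected} if any two blocks are joined by a sequence of blocks in which consecutive members share a pair.

\begin{theorem}\label{thm:links}
Let $\cF$ be a cone over a bipartite graph. There is $c=c(\cF)>0$ such that, for all sufficiently large $\Delta$, every $\cF$-free triple system with $n$ atoms and maximum degree at most $\Delta$ has an independent set of size at least $cn\sqrt{(\log\Delta)/\Delta}$.
\end{theorem}

The Cooper--Mubayi system contains no other tightly connected $\cF$; see Subsection~\ref{sec:corners}. So forbidding a tightly connected triple system forces either the full gain $\sqrt{\log\Delta}$ or no unbounded gain.

\medskip
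\textbf{Organization.} Section~\ref{sec:interpolation} defines the interpolation, states two propositions about it, and deduces Theorems~\ref{thm:partition} and~\ref{thm:main}. Section~\ref{sec:tools} proves the analytic lemma on which the definition rests. Sections~\ref{sec:start} and~\ref{sec:derivative} prove the two propositions. Theorems~\ref{thm:trees} and~\ref{thm:links} are proved in Section~\ref{sec:applications}, and Section~\ref{sec:constructions} gives the constructions showing sharpness.

\section{The interpolation}\label{sec:interpolation}

In Sections~\ref{sec:interpolation}, \ref{sec:start} and~\ref{sec:derivative} we assume the hypotheses of Theorem~\ref{thm:partition}, except in the deduction of Theorem~\ref{thm:main}. Implicit constants in these sections depend only on $r$. We put
\begin{equation}\label{eq:parameters}
 \Lambda=\lambda D,\qquad \varepsilon=\Lambda^{3r}D^{-\delta/2}\log D.
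\end{equation}
Then $1\le pD\le\Lambda\le D^{\delta/(7r)}$ and $\varepsilon\le D^{-\delta/14}\log D$.

\subsection{An idealized interpolation}

We fix an anchor $P(S)$ for each block $S$, and let $\cP$ be the set of pairs so chosen. The hypothesis is used only in the following form:
\begin{equation}\label{eq:light}
 \text{if $A\subseteq S$, $|A|\ge2$ and $P(S)\not\subseteq A$, then }
 d(A)\le D^{\,r+1-|A|-\delta}.
\end{equation}
For $I\subseteq X$, a pair $P\in\cP$ is \emph{safe} if no block $S$ with $P(S)=P$ satisfies $S\setminus P\subseteq I$. We write $s_P(I)=1$ in this case, and $s_P(I)=0$ otherwise. The function $s_P$ is decreasing and does not depend on $I\cap P$. A set $I$ is independent exactly when every pair of $\cP$ inside $I$ is safe.

Let $R\subseteq X$ contain each atom independently with probability $p$, and let $q_P=\E(s_P(R))>0$. Let $B(I)$ be the symmetric matrix indexed by $X$ with entries
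\[
 B(I)_{xy}=q_P-s_P(I)\qquad\text{for }P=\{x,y\}\in\cP,
\]
and all other entries zero. For a symmetric matrix $F$ and a pair $P=\{x,y\}$, we write $F_P=F_{xy}$.

The plan is to give each pair $P\in\cP$ inside $I$ the weight
\begin{equation}\label{eq:m}
 m_t(P,I)=(1-t)q_P+t\,s_P(I)=q_P-tB(I)_P,
\end{equation}
and to move $t$ from $0$ to $1$. At $t=0$ the weights are constants, and the partition function is easy to bound from below. At $t=1$ only independent sets have positive weight. Comparing two partition functions along a path is the interpolation method of Guerra and Toninelli~\cite{GT}, which Bayati, Gamarnik and Tetali~\cite{BGT} applied to independent sets in random graphs. Here the set system is fixed, so there is no random structure over which to average.

The rate of loss along the path is the expectation of $\sum_PW_PB(I)_P$, where $W_P$ is the factor by which the remaining weight changes when $P$ is added to $I$. We know little about the typical $I$ at time $t$, and this sum could be large. However, we shall see that $W$ is essentially $\lambda^2$ times a positive semidefinite matrix with entries in $[0,1]$. The loss is therefore bounded by the value of a semidefinite program in $B(I)$. We impose this value as a penalty at time $0$, when it is cheap, and remove the penalty gradually. Its removal offsets the loss.

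\subsection{The actual interpolation}

The penalty itself affects $W$, so it has to be nearly linear under the addition of two atoms. Let $\cK$ be the compact convex set of symmetric positive semidefinite matrices indexed by $X$ whose entries all lie in $[0,1]$. For symmetric matrices we use the inner product and the norm
\[
 \ip FB=\sum_{x,y}F_{xy}B_{xy},\qquad
 \|Y\|=\Bigl(\sum_x\Bigl(\sum_y|Y_{xy}|\Bigr)^2\Bigr)^{1/2}.
\]

\begin{lemma}\label{lem:smooth}
Let $\eta>0$ and $N\ge1$. To every symmetric matrix $B$ indexed by $X$ one can assign a real number $\Psi(B)$ and a matrix $F(B)\in\cK$ so that the following hold.
\begin{enumerate}
\item $\Psi(B)\ge\ip KB$ for every $K\in\cK$, and $\Psi(0)\le\eta n(2+\log_2N)$.
\item $\Psi(B+Y)\ge\Psi(B)+\ip{F(B)}Y$ for every symmetric $Y$.
\item If $Y$ is symmetric and has at most $N$ nonzero rows, then
\[
 \Psi(B+Y)\le\Psi(B)+\ip{F(B)}Y+\frac{10\|Y\|^2}{\eta}.
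\]
\end{enumerate}
\end{lemma}

We apply the lemma with $\eta=D^{1-\delta/2}$ and $N=4\Delta$. For $0\le t\le1$ and $I\subseteq X$, we define
\begin{equation}\label{eq:weight}
 w_t(I)=\lambda^{|I|}\exp\Bigl(-\frac{(1-t)\lambda^2}{2}\Psi(B(I))\Bigr)
 \prod_{P\in\cP,\ P\subseteq I}m_t(P,I),
 \qquad Z_t=\sum_{I\subseteq X}w_t(I).
\end{equation}
Then $Z_t$ is a positive smooth function of $t$, and $Z_1=Z(\lambda)$.

\subsection{Performance of the interpolation}

\begin{proposition}\label{prop:start}
We have $\log Z_0\ge np\log(e\lambda/p)-|\cS|p^{r+1}-O(\varepsilon np)$.
\end{proposition}

\begin{proposition}\label{prop:derivative}
For $0<t<1$, we have $\frac{d}{dt}\log Z_t\ge-O(\varepsilon np)$.
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{thm:partition}]
We integrate the second bound and add the first. The total error is $O(npD^{-\delta/14}\log D)$, which is at most $npD^{-\delta/15}$ for large $\Delta$.
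\end{proof}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
Let $\cS'$ consist of the blocks of $\cS$ that have an anchor. Deleting blocks creates no heavy sets, so Theorem~\ref{thm:partition} applies to $\cS'$. Let $Z$ be its partition function, and put
\[
 \ell=\frac{\delta\log D}{7r},\qquad \lambda=\frac{e^\ell}D,\qquad p=\frac{\ell^{1/r}}D.
\]
For large $\Delta$ we have $1/D\le p\le\lambda$ and $\log(\lambda/p)=(1-o(1))\ell$. Also $|\cS'|p^{r+1}\le np\ell/(r+1)$, and $Z(p)\le(1+p)^n\le e^{np}$.

Choose an independent set $I$ of $\cS'$ with probability $\lambda^{|I|}/Z(\lambda)$. The function $u\mapsto\log Z(e^u)$ is convex, with derivative $\E(|I|)$ at $u=\log\lambda$. Hence
\[
 \E(|I|)\ge\frac{\log Z(\lambda)-\log Z(p)}{\log(\lambda/p)}
 \ge\Bigl(\frac r{r+1}-o(1)\Bigr)np.
\]
Subsets of independent sets are independent, so $\Pb(S\subseteq I)\le\lambda^{|S|}$ for every set $S$. The expected number of blocks of $\cS\setminus\cS'$ inside $I$ is thus at most
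\[
 n\Delta D^{-\delta}\lambda^{r+1}=\frac nD\,D^{-\delta+\delta(r+1)/(7r)}=o(np).
\]
Deleting one atom from each such block leaves an independent set of $\cS$. Since
\[
 p=\Bigl(\frac\delta{7r}\Bigr)^{1/r}\Bigl(\frac{\log\Delta}{r\Delta}\Bigr)^{1/r},
\]
the theorem follows.
\end{proof}

\section{A smooth semidefinite program}\label{sec:tools}

In this section, we prove Lemma~\ref{lem:smooth}. It is standard to smooth a maximum by adding a strongly concave term~\cite{Nesterov}, and Christiano~\cite{Christiano} used a log-determinant term for semidefinite relaxations of cut problems. We add one such term for each dyadic scale up to $N$. This costs a factor $\log N$, where an entropy term would cost $\log n$, and so our theorems need no upper bound on $n$.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $L=\lceil\log_2N\rceil$, and define
\[
 \Phi(F)=\eta\sum_{j=0}^L2^j\log\det(\Id+2^{-j}F),\qquad
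 \Psi(B)=\max_{F\in\cK}\bigl(\ip FB+\Phi(F)\bigr).
\]
Let $F(B)$ attain the maximum. For $F\in\cK$ we have $0\le2^j\log\det(\Id+2^{-j}F)\le\tr F\le n$, which gives (1). Using $F(B)$ as a candidate in the maximum for $B+Y$ gives (2).

For (3), we may assume $Y\ne0$. Put $F=F(B)$ and $U=F(B+Y)-F$, and let
\[
 g(u)=\ip{F+uU}B+\Phi(F+uU)\qquad(0\le u\le1).
\]
Then
\begin{equation}\label{eq:gap}
 \Psi(B+Y)-\Psi(B)-\ip FY=\ip UY+g(1)-g(0).
\end{equation}
As $\cK$ is convex, $g$ is largest at $0$, so $g'(0)\le0$. By Taylor's theorem, $g(1)-g(0)\le g''(u)/2$ for some $u\in(0,1)$. Put $G=F+uU\in\cK$ and $H_j=G+2^j\Id$. Differentiating twice gives $g''(u)=-\eta\Theta$, where
\[
 \Theta=\sum_{j=0}^L2^j\tr(H_j^{-1}UH_j^{-1}U).
\]
We claim that
\begin{equation}\label{eq:claim}
 \ip UY^2\le20\|Y\|^2\,\Theta.
\end{equation}
Given this, and writing $a=\ip UY$, the right side of \eqref{eq:gap} is at most
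\[
 a-\frac{\eta a^2}{40\|Y\|^2}\le\frac{10\|Y\|^2}{\eta},
\]
as required.

To prove \eqref{eq:claim}, let $V$ be the set of indices of the nonzero rows of $Y$. Let $v_1,\dots,v_{|V|}$ be an orthonormal eigenbasis for the principal submatrix of $G$ on $V$, with eigenvalues $\mu_1,\dots,\mu_{|V|}$. We extend these vectors by zero outside $V$. The submatrix has trace at most $N$, so $0\le\mu_i\le2^L$. We write
\[
 Y=\sum_{i,k}c_{ik}v_iv_k^{\mathsf T}.
\]
Let $j(i,k)$ be the least integer $j\ge0$ with $2^j\ge\max\{\mu_i,\mu_k\}$, and let $Y_j$ be the sum of the terms with $j(i,k)=j$. Each $Y_j$ is symmetric, and $Y=Y_0+\dots+Y_L$. Since
\[
 \ip U{Y_j}=\ip{H_j^{-1/2}UH_j^{-1/2}}{H_j^{1/2}Y_jH_j^{1/2}},
\]
the Cauchy--Schwarz inequality gives
\[
 \ip UY^2\le\Theta\sum_{j=0}^L2^{-j}\tr(H_jY_jH_jY_j).
\]
Now $v_i^{\mathsf T}H_jv_k$ equals $\mu_i+2^j$ if $i=k$, and equals zero otherwise. The last sum is therefore
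\[
 \sum_{i,k}c_{ik}^2\,\frac{(\mu_i+2^{j(i,k)})(\mu_k+2^{j(i,k)})}{2^{j(i,k)}}
 \le4\sum_{i,k}c_{ik}^2\,2^{j(i,k)}
 \le4\sum_{i,k}c_{ik}^2(1+2\mu_i+2\mu_k).
\]
The right side equals $4\tr(Y^2)+16\tr(YGY)$. We have $\tr(Y^2)\le\|Y\|^2$. Since the entries of $G$ lie in $[0,1]$, we also have $\tr(YGY)=\sum_{x,y,z}Y_{xy}G_{yz}Y_{xz}\le\|Y\|^2$. This proves \eqref{eq:claim}.
\end{proof}

\section{Analysis of the penalty}\label{sec:start}

\subsection{The effect of adding atoms}

A random set $J\subseteq X$ is \emph{$\lambda$-bounded} if $\Pb(A\subseteq J)\le\lambda^{|A|}$ for every $A\subseteq X$.

\begin{lemma}\label{lem:influence}
Let $T\subseteq X$ have one or two atoms, let $J$ be $\lambda$-bounded, and let $Y=B(J\cup T)-B(J)$. The nonzero rows of $Y$ are indexed within a set of at most $4\Delta$ atoms which depends only on $T$, and
\[
 \E(\|Y\|^2)=O(\Lambda^{2r-4}D^{3-\delta}).
\]
\end{lemma}

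\begin{proof}
Let $\cS_T$ consist of the blocks $S$ for which $S\setminus P(S)$ meets $T$, and put $U(S)=S\setminus(P(S)\cup T)$. The entries of $Y$ are $0$ or $1$. If $Y_P=1$, then some $S\in\cS_T$ has $P(S)=P$ and $U(S)\subseteq J$. Since $|\cS_T|\le2\Delta$, the first assertion follows. Moreover,
\begin{equation}\label{eq:second}
 \E(\|Y\|^2)\le\sum_{S\in\cS_T}\lambda^{|U(S)|}\sum_{v\in P(S)}\
 \sum_{\substack{S'\in\cS_T\\ v\in P(S')}}\lambda^{|U(S')\setminus U(S)|}.
\end{equation}

Fix $S$ and $v$. To a block $S'$ in the innermost sum we associate the set
\[
 A=\{v\}\cup\bigl((S'\setminus P(S'))\cap(T\cup U(S))\bigr).
\]
It has at least two atoms, and exactly one of them lies in $P(S')$. So $A$ is light by \eqref{eq:light}. Also $|U(S')\setminus U(S)|=r-|A|$. Since $|T\cup U(S)|\le r$, there are at most $2^r$ possible sets $A$, and each contributes at most
\[
 D^{\,r+1-|A|-\delta}\lambda^{r-|A|}\le\Lambda^{r-2}D^{1-\delta}.
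\]

It remains to sum $\lambda^{|U(S)|}$ over $S\in\cS_T$. If $S\setminus P(S)$ contains exactly one atom of $T$, then $|U(S)|=r-2$, and there are at most $2D^r$ such blocks. If it contains two, then $|U(S)|=r-3$ and $T$ is light, so there are at most $D^{r-1}$ such blocks. The sum is therefore at most $3\Lambda^{r-2}D^2$. Substituting into \eqref{eq:second} completes the proof.
\end{proof}

For $J\subseteq X$ and $1\le|T|\le2$, let
\begin{equation}\label{eq:Gamma}
 \Gamma(J,T)=\Psi(B(J\cup T))-\Psi(B(J))-\ip{F(B(J))}{B(J\cup T)-B(J)}.
\end{equation}
By Lemma~\ref{lem:smooth}(2), $\Gamma(J,T)\ge0$. By Lemmas~\ref{lem:smooth}(3) and~\ref{lem:influence} and the choice of $\eta$, every $\lambda$-bounded $J$ satisfies
\begin{equation}\label{eq:Gamma-mean}
 \lambda^2\,\E(\Gamma(J,T))=O(\Lambda^{2r}D^{-\delta/2}).
\end{equation}

\subsection{The penalty of a random set}

The next proof is the usual martingale argument for a smooth function, as in~\cite{Pisier}.

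\begin{lemma}\label{lem:random}
We have $\lambda^2\,\E(\Psi(B(R)))\le O(\varepsilon np)$.
\end{lemma}

\begin{proof}
Write $X=\{x_1,\dots,x_n\}$, and let $\xi_k$ be the indicator of $x_k\in R$. Put $B_k=\E(B(R)\mid\xi_1,\dots,\xi_k)$, so that $B_0=0$ and $B_n=B(R)$. By independence,
\[
 B_k-B_{k-1}=(\xi_k-p)Y_k,\qquad\text{where}\qquad
 Y_k=\E\bigl(B(R\cup\{x_k\})-B(R\setminus\{x_k\})\bigm|\xi_1,\dots,\xi_{k-1}\bigr).
\]
The set $R\setminus\{x_k\}$ is $\lambda$-bounded, because $p\le\lambda$. By Lemma~\ref{lem:influence} and Jensen's inequality, $Y_k$ has at most $4\Delta$ nonzero rows and $\E(\|Y_k\|^2)=O(\Lambda^{2r-4}D^{3-\delta})$.

We apply Lemma~\ref{lem:smooth}(3) to each increment. The variable $\xi_k$ is independent of $(B_{k-1},Y_k)$, so the linear term has mean zero, and
\[
 \E(\Psi(B_k))\le\E(\Psi(B_{k-1}))+\frac{10p}{\eta}\,\E(\|Y_k\|^2).
\]
Summing over $k$ and using Lemma~\ref{lem:smooth}(1), we obtain
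\[
 \lambda^2\,\E(\Psi(B(R)))\le O\bigl(n\Lambda^2D^{-1-\delta/2}\log D+np\Lambda^{2r-2}D^{-\delta/2}\bigr).
\]
This is $O(\varepsilon np)$, since $p\ge1/D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:start}]
Let $\pi(I)=p^{|I|}(1-p)^{n-|I|}$. Then $Z_0=\E(w_0(R)/\pi(R))$, so Jensen's inequality gives
\[
 \log Z_0\ge np\log\frac\lambda p-n(1-p)\log(1-p)
 +p^2\sum_{P\in\cP}\log q_P-\frac{\lambda^2}2\E(\Psi(B(R))).
\]
We have $-n(1-p)\log(1-p)\ge np-np^2$. Safety of $P$ is an intersection of decreasing events of probability $1-p^{r-1}$, one for each block $S$ with $P(S)=P$. By Harris' inequality~\cite{Harris}, decreasing events in a product space are positively correlated. Therefore
\[
 p^2\sum_{P\in\cP}\log q_P\ge p^2|\cS|\log(1-p^{r-1})\ge-(1+p)|\cS|p^{r+1}.
\]
Finally, $|\cS|p^{r+1}\le np\Lambda^r$ and $p\le\Lambda/D$, so $np^2+|\cS|p^{r+2}=O(\varepsilon np)$. The proposition now follows from Lemma~\ref{lem:random}.
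\end{proof}

\section{Completing the interpolation}\label{sec:derivative}

We fix $0<t<1$. All weights $w_t(I)$ are then positive. In this section, $J$ is a random subset of $X$ with $\Pb(J=I)=w_t(I)/Z_t$.

\begin{lemma}\label{lem:bounded}
The set $J$ is $\lambda$-bounded.
\end{lemma}

\begin{proof}
The entries of $B(I)$ increase with $I$, and the matrices in $\cK$ have nonnegative entries. So $\Psi(B(I))$ increases with $I$, by Lemma~\ref{lem:smooth}(2). The factors $m_t(P,I)$ decrease with $I$ and are at most $1$. Thus $w_t(I\cup A)\le\lambda^{|A|}w_t(I)$ whenever $I\cap A=\varnothing$. Summing over these $I$ proves the lemma.
\end{proof}

For $P\in\cP$, we define
\[
 W_P(J)=\frac{w_t(J\cup P)}{m_t(P,J)\,w_t(J)}\quad\text{if }J\cap P=\varnothing,
\]
and $W_P(J)=0$ otherwise. We differentiate \eqref{eq:weight} using \eqref{eq:m}. In the term arising from the factor $m_t(P,I)$, we substitute $I=J\cup P$ with $J\cap P=\varnothing$, and use $s_P(J\cup P)=s_P(J)$. This gives
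\begin{equation}\label{eq:derivative}
 \frac d{dt}\log Z_t=\E\Bigl(\frac{\lambda^2}2\Psi(B(J))-\sum_{P\in\cP}W_P(J)B(J)_P\Bigr).
\end{equation}

\subsection{A positive semidefinite approximation}

The two atoms of $P$ may make many of the same pairs unsafe, so $W_P$ need not be close to a product of two factors, one for each atom. The next lemma shows that it is close to an average of such products. This is why we need no condition on common links.

\begin{lemma}\label{lem:psd}
There is a matrix $K=K(J)\in\cK$ such that, for every $P\in\cP$,
\begin{enumerate}
\item $W_P(J)\le\lambda^2K_P$ for every value of $J$, and
\item $\E(\lambda^2K_P-W_P(J))=O(\lambda^2\Lambda^{2r}D^{-\delta/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We fix a value of $J$ and put $F=F(B(J))$. For $T\subseteq X$, let
\[
 \cN(T)=\{Q\in\cP:s_Q(J)=1,\ s_Q(J\cup T)=0\}.
\]
For $Q\in\cP$, $x\in X\setminus J$ and $I\subseteq X$, we define
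\[
 \rho_Q=\exp\bigl(-(1-t)\lambda^2F_Q\bigr)\cdot
 \begin{cases}
 \dfrac{(1-t)q_Q}{(1-t)q_Q+t},&Q\subseteq J,\\[2ex]
 1,&Q\not\subseteq J,
 \end{cases}
 \qquad
 \phi_x(I)=\prod_{\substack{u\in J\\ \{x,u\}\in\cP}}m_t(\{x,u\},I).
\]
All these numbers lie in $[0,1]$. Let $P=\{x,y\}\in\cP$ be disjoint from $J$. Apart from $P$, each pair inside $J\cup P$ either lies in $J$ or joins $x$ or $y$ to $J$. Also $\ip F{B(J\cup P)-B(J)}=2\sum_{Q\in\cN(P)}F_Q$. Hence \eqref{eq:weight} and \eqref{eq:Gamma} give the exact formula
\begin{equation}\label{eq:W}
 W_P(J)=\lambda^2\,\phi_x(J\cup P)\,\phi_y(J\cup P)\,
 \exp\Bigl(-\frac{(1-t)\lambda^2}2\Gamma(J,P)\Bigr)\prod_{Q\in\cN(P)}\rho_Q.
\end{equation}

For all $x,y\in X\setminus J$, not necessarily distinct, we set
\begin{equation}\label{eq:K}
 K_{xy}=\phi_x(J)\,\phi_y(J)\prod_{Q\in\cN(\{x\})\cup\cN(\{y\})}\rho_Q,
\end{equation}
and we set the other entries of $K$ to zero. To see that $K\in\cK$, mark each $Q\in\cP$ independently with probability $1-\rho_Q$. Let $f_x=\phi_x(J)$ if $x\notin J$ and no pair of $\cN(\{x\})$ is marked, and let $f_x=0$ otherwise. Then $f\in[0,1]^X$, and $K$ is the average of $ff^{\mathsf T}$ over the marks.

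\emph{Proof of \textup{(1)}.} If $P$ meets $J$, both sides are zero. Otherwise we compare \eqref{eq:W} with \eqref{eq:K}. The functions $\phi_x$ and $\phi_y$ are decreasing, $\Gamma(J,P)\ge0$, and $\cN(P)\supseteq\cN(\{x\})\cup\cN(\{y\})$. This proves (1).

\emph{Proof of \textup{(2)}.} Let $P=\{x,y\}$, and let $\cS^*$ consist of the blocks $S\supseteq P$ with $P(S)\ne P$. If $\cS^*$ is nonempty, then $P$ is light by \eqref{eq:light}. In all cases, therefore,
\[
 |\cS^*|\le D^{r-1-\delta}.
\]
Let $\mathcal E$ be the event that $S\setminus P\subseteq J$ for some $S\in\cS^*$. By Lemma~\ref{lem:bounded},
\begin{equation}\label{eq:E}
 \Pb(\mathcal E)\le|\cS^*|\lambda^{r-1}\le\Lambda^{r-1}D^{-\delta}.
\end{equation}
Let $\cN^*=\cN(P)\setminus(\cN(\{x\})\cup\cN(\{y\}))$. If $Q\in\cN^*$, there is a block $S$ with $P(S)=Q$ and
\[
 P\subseteq S\setminus Q\subseteq J\cup P.
\]
This block belongs to $\cS^*$, and its $r-3$ atoms outside $P\cup Q$ lie in $J$. So $\cN^*$ is empty if $r=2$, and in general
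\begin{equation}\label{eq:Nstar}
 \lambda^2\,\E(|\cN^*|)\le|\cS^*|\lambda^{r-1}\le\Lambda^{r-1}D^{-\delta}.
\end{equation}

Suppose that $J\cap P=\varnothing$ and $\mathcal E$ does not occur. Then no $Q\in\cN^*$ lies in $J$, since the block just found would have $S\setminus P\subseteq J$. Hence $\rho_Q\ge\exp(-\lambda^2)$ for $Q\in\cN^*$. We also have $\phi_x(J\cup P)=\phi_x(J)$. Indeed, if adding $P$ makes a pair $\{x,u\}$ with $u\in J$ unsafe, then some block $S$ with $P(S)=\{x,u\}$ contains $y$ and lies in $J\cup P$, and so $\mathcal E$ occurs. Similarly $\phi_y(J\cup P)=\phi_y(J)$. It follows from \eqref{eq:W} and \eqref{eq:K} that
\[
 W_P(J)\ge\lambda^2K_P\exp\bigl(-\lambda^2|\cN^*|-\lambda^2\Gamma(J,P)\bigr).
\]
Since $0\le K_P\le1$ and $1-e^{-a}\le a$, we conclude that for every value of $J$,
\[
 \lambda^2K_P-W_P(J)\le\lambda^2\bigl(\mathbf 1_{\mathcal E}+\lambda^2|\cN^*|+\lambda^2\Gamma(J,P)\bigr).
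\]
Taking expectations and using \eqref{eq:E}, \eqref{eq:Nstar} and \eqref{eq:Gamma-mean} proves (2).
\end{proof}

\subsection{The derivative}

\begin{proof}[Proof of Proposition~\ref{prop:derivative}]
We write $B=B(J)$ and $W_P=W_P(J)$, and take $K$ from Lemma~\ref{lem:psd}. Since $\lambda^2K_P-W_P\ge0$ and $-B_P\le1-q_P$,
\begin{align*}
 \sum_{P\in\cP}W_PB_P
 &=\frac{\lambda^2}2\ip KB-\sum_{P\in\cP}(\lambda^2K_P-W_P)B_P\\
 &\le\frac{\lambda^2}2\Psi(B)+\sum_{P\in\cP}(1-q_P)(\lambda^2K_P-W_P),
\end{align*}
where we used Lemma~\ref{lem:smooth}(1). The first term cancels the penalty term in \eqref{eq:derivative}. The union bound gives
\[
 \lambda^2\sum_{P\in\cP}(1-q_P)\le\lambda^2|\cS|p^{r-1}\le np\,\Lambda^2(pD)^{r-2}\le np\,\Lambda^r.
\]
By Lemma~\ref{lem:psd}(2), the expectation of the second term is therefore $O(np\Lambda^{3r}D^{-\delta/2})=O(\varepsilon np)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:partition} and~\ref{thm:main}. In Corollary~\ref{cor:question}, pairs of degree one are light for $\delta=1$, so every block has an anchor. The corollary follows because $\kappa/\sqrt2=2/(3\sqrt{28})>1/8$.

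\section{Tight trees and forbidden links}\label{sec:applications}

\subsection{Tight trees}

We use the following case of a theorem of R\"odl and \v Si\v najov\'a~\cite{RS}.

\begin{proposition}\label{prop:RS}
For each $r\ge2$ there is a constant $C_r$ such that, for all large $m$, some $(r+1)$-uniform system on $m$ atoms has no two blocks sharing $r$ atoms and has independence number at most $C_r(m\log m)^{1/r}$.
\end{proposition}

For a family $\cG$ of $r$-sets, let $\partial\cG$ be the family of $(r-1)$-sets contained in a member of $\cG$. The next lemma is folklore.

\begin{lemma}\label{lem:shadow}
Let $\cT'$ be an $r$-uniform tight tree with $h$ atoms. If a family $\cG$ of $r$-sets contains no copy of $\cT'$, then $|\cG|\le h|\partial\cG|$.
\end{lemma}

\begin{proof}
While some $(r-1)$-set lies in at least one and at most $h$ members, we delete these members. At most $h|\partial\cG|$ members are deleted. If any remain, each $(r-1)$-subset of a remaining member lies in more than $h$ remaining members. We can then embed $\cT'$ one block at a time, a contradiction.
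\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
The first two blocks of $\cT$ share $r$ atoms, so Proposition~\ref{prop:RS} gives the lower bound.

For the upper bound, implicit constants may depend on $\cT$. Deleting a common atom from all blocks of $\cT$ leaves an $r$-uniform tight tree $\cT'$, say with $h$ atoms. Let $\cS$ be a $\cT$-free system on $n$ atoms, with $n$ large. No link of $\cS$ contains $\cT'$. By Lemma~\ref{lem:shadow}, every atom has degree at most $\Delta=hn^{r-1}$, and thus $D=O(n^{1-1/r})$. We show that $\cS$ is $(\delta,\Delta)$-anchored for $\delta=1/(2r)$.

For $2\le j\le r$, the number of heavy $j$-sets is at most
\[
 \frac{2^{r+1}|\cS|}{D^{r+1-j-\delta}}=O(nD^{j-1+\delta}).
\]
Call an $r$-set \emph{bad} if it contains a heavy set. Since $D\le n$, the number $b$ of bad sets satisfies
\[
 b\le\sum_{j=2}^rO(nD^{j-1+\delta}\cdot n^{r-j})=O(n^{r-1}D^{1+\delta}).
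\]
If a block $S$ has no anchor, its heavy subsets have at most one common atom. We can therefore choose $u(S)\in S$ such that every other atom $v$ of $S$ is missed by some heavy subset of $S$. For each such $v$, the set $S\setminus\{v\}$ is bad.

For $u\in X$, let $\cG_u$ consist of the sets $S\setminus\{u\}$, where $S$ has no anchor and $u(S)=u$. Then $\cG_u$ contains no copy of $\cT'$, and $A\cup\{u\}$ is bad for every $A\in\partial\cG_u$. By Lemma~\ref{lem:shadow}, the number of blocks without an anchor is
\[
 \sum_{u\in X}|\cG_u|\le h\sum_{u\in X}|\partial\cG_u|\le hrb=O(n^{r-1}D^{1+\delta}).
\]
This is $o(n\Delta D^{-\delta})$, because $D^{1+2\delta}=O(n^{1-1/r^2})$. Theorem~\ref{thm:main} now gives $\alpha(\cS)=\Omega((n\log n)^{1/r})$. This is at least $m$ when $n$ is a sufficiently large multiple of $m^r/\log m$.
\end{proof}

\subsection{Forbidden links}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
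Choose $k\ge2$ so that $\cF$ is contained in the cone over $K_{k,k}$, and put $\delta=1/(4k)$. Every link of an $\cF$-free triple system is $K_{k,k}$-free. By the K\H ov\'ari--S\'os--Tur\'an theorem~\cite{KST}, a $K_{k,k}$-free graph on $v$ vertices has $O_k(v^{2-1/k})$ edges.

For an atom $u$, let $X_u$ be the set of atoms forming a heavy pair with $u$. Then $|X_u|\le2\Delta/D^{1-\delta}=2D^{1+\delta}$. A triple without an anchor has two heavy pairs. It therefore consists of an atom $u$ and an edge of the link of $u$ inside $X_u$. The number of such triples is
\[
 O_k\bigl(nD^{(1+\delta)(2-1/k)}\bigr)=O_k(nD^{2-2\delta})=o(n\Delta D^{-\delta}).
\]
So the system is $(\delta,\Delta)$-anchored for large $\Delta$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Constructions}\label{sec:constructions}

\subsection{One common atom}\label{sec:corners}

The following system is due to Cooper and Mubayi~\cite{CM}. We only need to locate its heavy sets.

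\begin{proposition}\label{prop:corners}
Let $r\ge2$ and $0<\delta\le1$. For arbitrarily large $\Delta$ there is a system $\cS$ of maximum degree at most $\Delta$ such that every block has an atom lying in all of its heavy subsets, and $\alpha(\cS)\le2rn/D$.
\end{proposition}

\begin{proof}
Let $X=\{1,\dots,m\}^r$, and let $\mathbf e_1,\dots,\mathbf e_r$ be the standard basis vectors. The blocks are the subsets of $X$ of the form
\[
 \{v,\ v+a_1\mathbf e_1,\ \dots,\ v+a_r\mathbf e_r\},\qquad a_1,\dots,a_r>0.
\]
We call $v$ the \emph{centre}. It is the coordinatewise minimum of any two atoms of the block. Every atom has degree at most $\Delta=(r+1)m^r$, and $m\le D\le2m$.

A set of $j\ge2$ atoms of a block, none of them its centre, determines $v$ and $j$ of the numbers $a_i$. Its degree is at most $m^{r-j}$, so it is light. Thus all heavy subsets of a block contain the centre.

Each atom of an independent set $I$ is the last atom of $I$ on at least one of the $r$ axis-parallel lines through it. Hence $|I|\le rm^{r-1}\le2rn/D$.
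\end{proof}

For $r=2$, blocks sharing a pair have the same centre, as observed by Nie~\cite{Nie}. The blocks with a given centre form a cone over a bipartite graph. So every tightly connected subsystem is such a cone, as asserted after Theorem~\ref{thm:links}.

\subsection{Blowups}

\begin{proposition}\label{prop:blowup}
For each $r\ge2$ there is a constant $C'_r$ with the following property. If $0<\delta\le1/(2r)$, then for arbitrarily large $\Delta$ there is a $(\delta,\Delta)$-anchored system $\cS$ with
\[
 \alpha(\cS)\le C'_r\,n\Bigl(\frac{\delta\log\Delta}{\Delta}\Bigr)^{1/r}.
\]
\end{proposition}

\begin{proof}
Let $m$ be large, and let $\cS_0$ be the system on $m$ atoms from Proposition~\ref{prop:RS}. We replace each atom by a \emph{cluster} of $s=\lceil m^{1/(2r\delta)-1}\rceil$ atoms, so that $n=ms$ lies between $m^{1/(2r\delta)}$ and $2m^{1/(2r\delta)}$. A set is \emph{transversal} if its atoms lie in distinct clusters. The blocks of $\cS$ are the transversal $(r+1)$-sets whose clusters form a block of $\cS_0$, together with all $(r+1)$-sets that are not transversal.

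Let $A$ be a transversal set of size $j$, where $1\le j\le r$. It lies in at most $m^{r-j}s^{r+1-j}$ transversal blocks. In any other block containing $A$, some atom outside $A$ shares a cluster with another atom of the block, so there are at most $n^{r-j}\cdot rs$ of these. Thus
\[
 d(A)\le(r+1)m^{r-j}s^{r+1-j}.
\]
In particular, we may take $\Delta=(r+1)m^{r-1}s^r$. Then $sm^{1-1/r}\le D\le n$, and so $D^\delta\le2m^{1/(2r)}$. For $j\ge2$ and large $m$, we obtain
\[
 d(A)\le(r+1)m^{-(j-1)/r}D^{r+1-j}\le D^{r+1-j-\delta}.
\]
So no transversal set is heavy. It follows that every transversal block has an anchor, and that a block meeting exactly $r$ clusters is anchored by its unique pair inside a cluster. The other blocks number at most $m^{r-1}(rs)^{r+1}=O(n\Delta/m)$, which is less than $n\Delta D^{-\delta}$. Hence $\cS$ is $(\delta,\Delta)$-anchored.

An independent set with more than $r$ atoms is transversal, and its clusters form an independent set of $\cS_0$. Therefore $\alpha(\cS)\le C_r(m\log m)^{1/r}$ for large $m$. Finally, $m=(r+1)n^r/\Delta$, and $\Delta\ge n$ gives $\log m\le2r\delta\log\Delta$.
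\end{proof}

\section*{Concluding Remarks}

$\bullet$ Theorem~\ref{thm:main} determines the order of magnitude but not the leading constant, and \eqref{eq:SV} is stronger wherever it applies. We do not know whether \eqref{eq:SV} holds for the triple systems in Corollary~\ref{cor:question}. Our proof also gives no algorithm, whereas~\cite{SV} finds its independent sets in polynomial time.

$\bullet$ It would be interesting to know whether a system in which every block has an anchor has chromatic number $O((\Delta/\log\Delta)^{1/r})$. The partition function controls the total size of an independent set, and we have not been able to extract bounds at individual atoms from it.

$\bullet$ Suppose that every block has an atom lying in none of its heavy subsets. For triple systems this is equivalent to having an anchor. For $r\ge3$ it allows three heavy pairs forming a triangle, and our semidefinite program would have to be replaced by a problem about tensors. Does the conclusion of Theorem~\ref{thm:main} hold for these systems, with some positive constant?

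\end{document}
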